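\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{ass}{Assumption}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{A short proof of the hydrodynamic limit\\ for interacting neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the mean-field network of $N$ spiking neurons introduced by De Masi, Galves, L\"ocherbach and Presutti. A neuron fires at a rate determined by its potential, restarts from $0$, and raises every other potential by $1/N$. Between spikes, all potentials relax to their mean.

We give a short proof that the empirical distribution of the potentials converges to the unique solution of a nonlinear transport equation. In a frame that moves with the input common to all neurons, a spike displaces only the neuron that emits it. The system then solves a Lipschitz ordinary differential equation up to an error of order $N^{-1/2}$. One Gronwall estimate gives the existence of the limit, its uniqueness and the convergence.
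\end{abstract}

\section{Introduction}

This paper gives a short proof of the hydrodynamic limit obtained by De Masi, Galves, L\"ocherbach and Presutti (2015) for a network of $N$ neurons. Each neuron is described by its membrane potential, a nonnegative number. A neuron with potential $x$ spikes at rate $f(x)$. It then restarts from $0$, and every other neuron gains $1/N$ through the chemical synapses. Meanwhile the electrical synapses make each potential relax, at rate $\lambda$, to the mean potential of the network.

Their main result is Theorem 2 of their paper, and it is contained in Theorem \ref{theo:main} below. As $N\to\infty$, the empirical distribution of the potentials converges to a deterministic density. This density is the unique weak solution of a nonlinear conservation law, it is differentiable away from one curve, and it has an explicit expression along the characteristics.

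The obstacle to a direct proof is that one spike moves all the neurons. The original argument couples the network with a discrete time process, finds the limit of that process by discretizing the potentials, and concludes by tightness and compactness. Duarte et al.\ (2015) extend the result to networks with a spatial structure.

The shorter proofs known to us go through a nonlinear stochastic differential equation for a typical neuron, in the manner of Sznitman (1991). The closest work is Fournier and L\"ocherbach (2016), which also covers unbounded initial data and, for a class of convex rates, gives the speed $N^{-1/2}$. See also Robert and Touboul (2016) and Andreis et al.\ (2018). Even for bounded initial data, this route has several separate steps. One proves a priori bounds for the network and for the nonlinear process. One constructs that process, by compactness or by a fixed point as in Cormier et al.\ (2020), and proves that it is unique. One proves convergence, by tightness or by coupling the network with $N$ independent copies of the process. Finally, uniqueness for the PDE requires showing that every weak solution comes from such a process.

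Our starting point is that all neurons receive the same input. We subtract this random input at finite $N$ and record its accumulated value as one extra coordinate. In the resulting auxiliary process, which is an exact change of variables, a neuron stands still between its own spikes. Two short estimates then suffice. The drift of the pair (empirical measure, accumulated input) is Lipschitz (Lemma \ref{lem:stab}), and the pair follows this drift up to an error of order $N^{-1/2}$ (Lemma \ref{lem:defect}). So typical trajectories of networks of different sizes form a Cauchy sequence, which constructs the limit, and the same estimates give uniqueness and convergence. There is no nonlinear process, coupling, tightness criterion or fixed point argument. The only tool from stochastic calculus is Doob's inequality for compensated counting processes.

The general principles behind this proof are classical. Combining Doob's and Gronwall's inequalities to obtain a fluid limit goes back to Kurtz (1971); see Darling and Norris (2008) for the stopping argument that we use. Stability in the Wasserstein distance is the method of Dobrushin (1979) for the Vlasov equation. Norris (2016) solves the Boltzmann equation by comparing random particle systems of different sizes. Our change of variables is the method of characteristics applied before the limit, and our contribution is to observe that it brings the model within reach of these principles. We also borrow two ideas from De Masi et al.\ (2015), and prove them again: the bound of Section \ref{sec:bounds}, which they attribute to discussions with N.~Fournier, and the way regularity is deduced from formula \eqref{eq:tested}.

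The paper is divided as follows. Section \ref{sec:def} defines the model and states the results. Section \ref{sec:bounds} proves that the process exists. Section \ref{sec:aux} introduces the auxiliary process and proves the two estimates, and Section \ref{sec:auxlimit} deduces its hydrodynamic limit. Section \ref{sec:true} returns to the original variables and completes the proofs.

\section{The model and the main results}\label{sec:def}

Fix $\lambda\ge0$. The potentials form a Markov process $U^N(t)=(U^N_1(t),\dots,U^N_N(t))$ in $\R_+^N$ with generator
\begin{equation}\label{eq:gen}
Lg(x)=\sum_{i=1}^N f(x_i)\,[g(x^{(i)})-g(x)]-\lambda\sum_{i=1}^N(x_i-\bar x)\,\partial_i g(x).
\end{equation}
Here $\bar x=N^{-1}\sum_i x_i$, and $x^{(i)}$ has coordinates $x^{(i)}_i=0$ and $x^{(i)}_j=x_j+1/N$ for $j\neq i$.

\begin{ass}\label{ass:f}
The rate $f\in C^1(\R_+)$ is non-decreasing, $f(0)=0$, and $f(x)>0$ for $x>0$.
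\end{ass}

For convenience we extend $f$ to a $C^1$ function on $\R$ by setting $f(x)=f'(0)x$ for $x<0$. We write $N_i(t)$ for the number of spikes of neuron $i$ in $[0,t]$, $S(t)=\sum_iN_i(t)$ for their total, and $\bar U^N(t)$ for the mean potential.

\begin{theo}\label{theo:exist}
Under Assumption \ref{ass:f}, the process started at any $x\in\R_+^N$ has almost surely finitely many spikes in bounded time intervals, and
\begin{equation}\label{eq:energy}
E\Big[\bar U^N(t)+\frac{S(t)}N\Big]\le \bar x+2f(2)\,t,\qquad t\ge0 .
\end{equation}
\end{theo}

We study the empirical measure $\mu^N_t=N^{-1}\sum_i\delta_{U^N_i(t)}$ for the following initial data.

\begin{ass}\label{ass:init}
The variables $U^N_i(0)$ are independent, with a common density $\psi_0\in C^1(\R_+)$ that vanishes on $[R_0,\infty)$.
\end{ass}

A density $\rho_t$ on $\R_+$ has a firing rate, a mean potential and a velocity field, given by
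\[
p_t=\int_0^\infty f\rho_t\,dx,\qquad \bar\rho_t=\int_0^\infty x\rho_t\,dx,\qquad V_t(x)=p_t+\lambda\bar\rho_t-\lambda x .
\]
In the limit, mass should be carried by $V_t$, removed at rate $f$, and returned at the origin with flux $p_t$. This is the problem
\begin{gather}
\partial_t\rho_t+\partial_x(V_t\rho_t)=-f\rho_t,\qquad x>0,\ t>0,\label{eq:pde}\\
\rho_0=\psi_0,\qquad \rho_t(0)=\frac{p_t}{p_t+\lambda\bar\rho_t}\quad\text{for }t>0.\label{eq:bc}
\end{gather}

\begin{defin}\label{def:weak}
A measurable real function $\rho_t(x)$ on $\R_+\times\R_+$ is a weak solution of \eqref{eq:pde}--\eqref{eq:bc} if $t\mapsto\int_0^\infty(1+x+f)|\rho_t|\,dx$ is locally bounded and, for all $t\ge0$ and $\phi\in C_c^\infty(\R)$,
\begin{equation}\label{eq:weak}
\int_0^\infty\phi\rho_t\,dx=\int_0^\infty\phi\psi_0\,dx+\int_0^t\ell_s(\phi)\,ds,
\end{equation}
where
\[
\ell_s(\phi)=\int_0^\infty(V_s\phi'-f\phi)\rho_s\,dx+p_s\phi(0).
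\]
Two solutions are identified if they define the same measures $\rho_t\,dx$.
\end{defin}

The characteristics are the solutions of $\dot x=V_t(x)$. The one that passes through $x$ at time $s$ is
\begin{equation}\label{eq:flow}
\varphi_{s,t}(x)=e^{-\lambda(t-s)}x+\int_s^te^{-\lambda(t-u)}(p_u+\lambda\bar\rho_u)\,du .
\end{equation}

We write $\sigma(\phi)=\int\phi\,d\sigma$. For a compactly supported signed measure $\sigma$ on $\R$ of total mass zero, put
\begin{equation}\label{eq:norm}
\|\sigma\|=\int_\R\big|\sigma((y,\infty))\big|\,dy=\sup\{\sigma(\phi):\ \phi\text{ is 1-Lipschitz}\}.
\end{equation}
The two expressions agree because $\sigma(\phi)=\int\phi'(y)\,\sigma((y,\infty))\,dy$. For probability measures, $\|\mu-\mu'\|$ is the Wasserstein distance of order one. As usual, $\mathcal S$ is the Schwartz space and $\mathcal S'$ its dual.

\begin{theo}\label{theo:main}
Under Assumptions \ref{ass:f} and \ref{ass:init}, the problem \eqref{eq:pde}--\eqref{eq:bc} has exactly one weak solution $\rho$, and the following statements hold.
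\begin{enumerate}
\item For every $T>0$, the law of $(\mu^N_t)_{t\le T}$ on $D([0,T],\mathcal S')$ converges weakly to the Dirac mass at $(\rho_t\,dx)_{t\le T}$. More precisely, for a constant $C$ independent of $N$,
\begin{equation}\label{eq:rate}
E\Big[1\wedge\sup_{t\le T}\|\mu^N_t-\rho_t\,dx\|\Big]\le\frac C{\sqrt N}.
\end{equation}
\item Each $\rho_t$ is a probability density with compact support, and $p_t>0$. For every $\phi\in C^1(\R)$, the function $t\mapsto\int\phi\rho_t\,dx$ is $C^1$, with derivative $\ell_t(\phi)$.
\item For $x\ge\varphi_{0,t}(0)$,
\begin{equation}\label{eq:old}
\rho_t(x)=\psi_0\big(\varphi_{0,t}^{-1}(x)\big)\exp\Big\{-\int_0^t\big[f(\varphi_{u,t}^{-1}(x))-\lambda\big]du\Big\}.
\end{equation}
Every other $x\ge0$ equals $\varphi_{s,t}(0)$ for a unique $s\in(0,t]$, and then
\begin{equation}\label{eq:new}
\rho_t(x)=\frac{p_s}{p_s+\lambda\bar\rho_s}\exp\Big\{-\int_s^t\big[f(\varphi_{s,u}(0))-\lambda\big]du\Big\}.
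\end{equation}
\item The function given by \eqref{eq:old}--\eqref{eq:new} satisfies \eqref{eq:bc}. Off the curve $x=\varphi_{0,t}(0)$, it is $C^1$ in $(t,x)$ and satisfies \eqref{eq:pde} pointwise.
\end{enumerate}
\end{theo}

\begin{theo}\label{theo:cont}
If in addition $\psi_0(0)=p_0/(p_0+\lambda\bar\rho_0)$, then $\rho$ is continuous on $\R_+\times\R_+$.
\end{theo}

Two remarks compare these statements with those of De Masi et al.\ (2015).

\begin{rem}
Their hypotheses also include a non-flatness condition on $f$ at the origin and lower bounds on $\psi_0$. We need neither. The boundary condition concerns $t>0$, as in their Remark 2. At $t=0$ it is the extra hypothesis of Theorem \ref{theo:cont}.
\end{rem}

\begin{rem}
They write \eqref{eq:weak} in differential form, for all smooth $\phi$, and prove uniqueness among probability laws. By item 2, our $\rho$ is a solution in their sense. Conversely, every nonnegative solution in their sense satisfies Definition \ref{def:weak}: testing against a smooth majorant of $1+x+f$ gives the local bound, and one can then integrate in time. So our uniqueness statement contains theirs, and it also allows solutions that change sign.
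\end{rem}

\section{Energy bound and existence of the process}\label{sec:bounds}

From now on we omit the superscript $N$ from $U^N$.

\begin{proof}[Proof of Theorem \ref{theo:exist}]
Between spikes, $\bar U$ is constant and each $U_i$ moves towards it, so the rates stay bounded. The generator \eqref{eq:gen} therefore determines the process, one spike after another, up to the limit of the spike times $T_1<T_2<\cdots$.

The quantity $Z=\bar U+S/N$ changes only at spikes. When a neuron spikes from potential $u$, it changes by
\[
\frac1N\Big(\frac{N-1}N-u+1\Big)\le\frac2N\,1_{\{u\le2\}} .
\]
Spikes from potentials $u\le 2$ occur at total rate at most $Nf(2)$. Hence $E\,Z(t\wedge T_n)\le\bar x+2f(2)t$ for all $n$. On $\{T_n\le t\}$ we have $Z(t\wedge T_n)\ge n/N$, so $P(T_n\le t)\to0$ as $n\to\infty$. Fatou's lemma now gives \eqref{eq:energy}.
\end{proof}

\section{An auxiliary process in a moving frame}\label{sec:aux}

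Assumptions \ref{ass:f} and \ref{ass:init} are in force in the rest of the paper. Constants may depend on $f$, $\lambda$ and $R_0$, but never on $N$.

\subsection{The auxiliary process}

Define the accumulated input and the positions in the moving frame by
\begin{equation}\label{eq:frame}
A^N_t=\int_0^te^{\lambda s}\Big(\lambda\bar U(s)\,ds+\frac{dS(s)}N\Big),\qquad Y_i(t)=e^{\lambda t}U_i(t)-A^N_t .
\end{equation}
The potentials are recovered as
\[
U_i(t)=X_t(Y_i(t),A^N_t),\qquad\text{where}\quad X_t(y,A)=e^{-\lambda t}(y+A).
\]
Between spikes, $e^{\lambda t}U_i(t)$ and $A^N_t$ have the same derivative $\lambda e^{\lambda t}\bar U(t)$. When a neuron $j\ne i$ spikes, both jump by $e^{\lambda t}/N$. Therefore \emph{$Y_i$ is constant except at the spikes of neuron $i$, when it jumps to $-A^N_t$.} In particular $-A^N_t\le Y_i(t)\le R_0$.

The auxiliary process is the pair
\[
z^N_t=(\nu^N_t,A^N_t),\qquad \nu^N_t=\frac1N\sum_i\delta_{Y_i(t)} .
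\]
As long as the non-decreasing process $A^N$ is at most $K$, this pair belongs to
\[
\mathcal E_K=\big\{(\nu,A):\ 0\le A\le K,\ \ \nu\text{ is a probability measure on }[-A,R_0]\big\}.
\]
We measure differences of pairs with the norm $\|(\sigma,a)\|=\|\sigma\|+|a|$. On a compact interval the Wasserstein distance metrizes weak convergence, so $\mathcal E_K$ is compact, and hence complete. By \eqref{eq:energy},
\begin{equation}\label{eq:Abound}
E\,A^N_T\le c_T:=e^{\lambda T}(1+\lambda T)\big(R_0+2f(2)T\big).
\end{equation}

\subsection{Stability of approximate solutions}

The description above suggests that $z^N$ has drift $F_t=(G_t,H_t)$, where
\begin{align*}
G_t(\nu,A)&=\int f(X_t(y,A))\,(\delta_{-A}-\delta_y)\,\nu(dy),\\
H_t(\nu,A)&=e^{\lambda t}\int\big[f(X_t(y,A))+\lambda X_t(y,A)\big]\,\nu(dy).
\end{align*}
Let $\nu_0$ be the measure $\psi_0(y)\,dy$ on $\R_+$.

\begin{defin}
The defect of a c\`adl\`ag path $z$ with values in some $\mathcal E_K$ is
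\[
D_t(z)=z_t-(\nu_0,0)-\int_0^tF_s(z_s)\,ds .
\]
\end{defin}

Integrals of measures are taken setwise. By \eqref{eq:norm}, the norm of such an integral is at most the integral of the norms.

\begin{lem}\label{lem:stab}
For all $K,T>0$ there is a constant $\Lambda$ such that
\begin{equation}\label{eq:lip}
\|F_t(z)-F_t(z')\|\le\Lambda\|z-z'\|,\qquad z,z'\in\mathcal E_K,\ t\le T .
\end{equation}
Consequently, for $t\le T$, any two c\`adl\`ag paths $z,z':[0,t]\to\mathcal E_K$ satisfy
\begin{equation}\label{eq:stab}
\sup_{s\le t}\|z_s-z'_s\|\le e^{\Lambda T}\sup_{s\le t}\big(\|D_s(z)\|+\|D_s(z')\|\big).
\end{equation}
\end{lem}

\begin{proof}
Let $\phi$ be 1-Lipschitz. Then $G_t(\nu,A)(\phi)=\int h(y,A)\,\nu(dy)$, with
\[
h(y,A)=f(X_t(y,A))\,[\phi(-A)-\phi(y)].
\]
On the rectangle $[-K,R_0]\times[0,K]$, both factors are bounded and Lipschitz, uniformly in $\phi$ and in $t\le T$. So $h$ is Lipschitz there, with a constant $c=c(K,T)$. Changing first the measure and then $A$, we get
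\begin{equation}\label{eq:h}
\Big|\int h(y,A)\,\nu(dy)-\int h(y,A')\,\nu'(dy)\Big|\le c\,\|\nu-\nu'\|+c\,|A-A'| .
\end{equation}
Taking the supremum over $\phi$ gives the bound for $G_t$. The integrand of $H_t$ is also Lipschitz on the rectangle, so \eqref{eq:h} applies to it too. This proves \eqref{eq:lip}. It follows that
\[
\|z_s-z'_s\|\le\|D_s(z)\|+\|D_s(z')\|+\Lambda\int_0^s\|z_u-z'_u\|\,du ,
\]
and Gronwall's lemma gives \eqref{eq:stab}.
\end{proof}

\subsection{The auxiliary process is an approximate solution}

Given $K,T>0$, put
\[
\tau_K=T\wedge\inf\{t:A^N_t>K\},\qquad K'=K+e^{\lambda T}.
\]
The jumps of $A^N$ in $[0,T]$ are at most $e^{\lambda T}$, so $z^N_t\in\mathcal E_{K'}$ for all $t\le\tau_K$.

\begin{lem}\label{lem:defect}
There is a constant $C=C(K,T)$ such that
\[
E\sup_{t\le\tau_K}\|D_t(z^N)\|\le\frac C{\sqrt N}.
\]
\end{lem}

\begin{proof}
Up to time $\tau_K$, all firing rates are at most $f^*=f(R_0+K')$. The processes $\tilde N_i(t)=N_i(t)-\int_0^tf(U_i(s))\,ds$, stopped at $\tau_K$, are square integrable martingales. They are orthogonal, since two neurons never spike together. If $h_1,\dots,h_N$ are predictable and bounded by $b$ in absolute value, Doob's $L^2$ inequality gives
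\begin{equation}\label{eq:doob}
E\sup_{t\le\tau_K}\Big|\frac1N\sum_i\int_0^th_i\,d\tilde N_i\Big|
\le\frac2N\Big(\sum_iE\int_0^{\tau_K}h_i^2f(U_i)\,ds\Big)^{1/2}\le2b\sqrt{\frac{f^*T}N}.
\end{equation}

By \eqref{eq:frame}, the second component of $D_t(z^N)$ is $N^{-1}\sum_i\int_0^te^{\lambda s}d\tilde N_i(s)$. It is covered by \eqref{eq:doob} with $b=e^{\lambda T}$.

A spike of neuron $i$ at time $s$ moves a mass $1/N$ from $Y_i(s-)$ to $-A^N_s$. So the first component of $D_t(z^N)$ equals $(\nu^N_0-\nu_0)+M_t+J_t$, where
\[
M_t=\frac1N\sum_i\int_0^t\big(\delta_{-A^N_{s-}}-\delta_{Y_i(s-)}\big)\,d\tilde N_i(s),\qquad
J_t=\frac1N\int_0^t\big(\delta_{-A^N_s}-\delta_{-A^N_{s-}}\big)\,dS(s).
\]
We bound the three terms with the first expression in \eqref{eq:norm}.
\begin{itemize}
\item The variable $(\nu^N_0-\nu_0)((y,\infty))$ is centered, has variance at most $1/N$, and vanishes for $y\notin[0,R_0]$. Hence $E\|\nu^N_0-\nu_0\|\le R_0/\sqrt N$.
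\item For fixed $y$, the process $M_t((y,\infty))$ has the form in \eqref{eq:doob} with $b=1$. It vanishes up to time $\tau_K$ if $y\notin[-K',R_0]$. Integrating in $y$ gives $E\sup_{t\le\tau_K}\|M_t\|\le2(R_0+K')\sqrt{f^*T/N}$.
\item Since $\|\delta_a-\delta_{a'}\|=|a-a'|$, the quantity $N\|J_t\|$ is at most the sum of the jumps of $A^N$ in $[0,t]$. Hence $\|J_t\|\le K'/N$ for $t\le\tau_K$.\qedhere
\end{itemize}
\end{proof}

\section{Hydrodynamic limit in the moving frame}\label{sec:auxlimit}

\subsection{Existence, uniqueness and convergence}

\begin{prop}\label{prop:limit}
There is exactly one path $z_t=(\nu_t,A_t)$, $t\ge0$, that has zero defect and stays in some $\mathcal E_K$ on each bounded time interval. For every $T>0$ there is a constant $C$ such that
\begin{equation}\label{eq:auxrate}
E\Big[1\wedge\sup_{t\le T}\|z^N_t-z_t\|\Big]\le\frac C{\sqrt N}.
\end{equation}
\end{prop}

\begin{proof}
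\emph{Uniqueness.} The sets $\mathcal E_K$ increase with $K$, so \eqref{eq:stab} gives uniqueness on every interval $[0,T]$. It is therefore enough to construct $z$ on such an interval.

\emph{Existence.} Take $K=3c_T$, and $C$ as in Lemma \ref{lem:defect}. By \eqref{eq:Abound}, Lemma \ref{lem:defect} and Markov's inequality, each of the events
\[
\{A^N_T>K\},\qquad\Big\{\sup_{t\le\tau_K}\|D_t(z^N)\|>3C/\sqrt N\Big\}
\]
has probability at most $1/3$. For each $N$, choose one realization $\zeta^N$ of $z^N$ for which neither event occurs. It is a deterministic c\`adl\`ag path $[0,T]\to\mathcal E_K$ with defect at most $3C/\sqrt N$. By \eqref{eq:stab}, the sequence $(\zeta^N)$ is uniformly Cauchy. Its limit $z$ takes values in $\mathcal E_K$, and has zero defect by \eqref{eq:lip}.

\emph{Convergence.} The function $A$ is non-decreasing, because $H_t\ge0$ on $\mathcal E_K$. Now take $K=A_T+1$. Both $z^N$ and $z$ lie in $\mathcal E_{K'}$ up to time $\tau_K$. By Lemmas \ref{lem:stab} and \ref{lem:defect}, the variable
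\[
\xi=\sup_{t\le\tau_K}\|z^N_t-z_t\|
\]
satisfies $E\xi\le C/\sqrt N$, with a new constant $C$. If $\tau_K<T$, then $A^N_{\tau_K}\ge A_T+1$, so $\xi\ge1$. In all cases $1\wedge\sup_{t\le T}\|z^N_t-z_t\|\le\xi$, and \eqref{eq:auxrate} follows.
\end{proof}

\subsection{The limit trajectory}

The rest of the paper is deterministic. For a path $(\nu_t,A_t)$, write
\[
x_t(y)=X_t(y,A_t),\qquad k_t(y)=f(x_t(y)),\qquad p_t=\nu_t(k_t),\qquad m_t=\nu_t(x_t).
\]
With this notation, zero defect means that
\begin{equation}\label{eq:ode}
\nu_t=\nu_0+\int_0^t\big(p_s\delta_{-A_s}-k_s\nu_s\big)\,ds,\qquad A_t=\int_0^te^{\lambda s}(p_s+\lambda m_s)\,ds .
\end{equation}
The first equation has no transport term, so it can be solved by variation of constants. Put $Q_{s,t}(y)=\exp\{-\int_s^tk_u(y)\,du\}$. We allow signed measures in the next lemma, so that it applies to every weak solution as well as to the path of Proposition \ref{prop:limit}.

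\begin{lem}\label{lem:formula}
Let $(\nu_t,A_t)$ satisfy \eqref{eq:ode}, where $\nu_t$ is a signed measure on $[-A_t,\infty)$ and $t\mapsto|\nu_t|(1+x_t+k_t)$ is locally bounded. Then
\begin{equation}\label{eq:duhamel}
\nu_t=Q_{0,t}\,\nu_0+\int_0^tp_s\,Q_{s,t}(-A_s)\,\delta_{-A_s}\,ds .
\end{equation}
The functions $p$ and $m$ are continuous, $p>0$, and $A$ is $C^1$ with $\dot A>0$. Moreover $(\nu_t,A_t)$ is the path of Proposition \ref{prop:limit}.
\end{lem}

\begin{proof}
Regard $A$, $p$ and $k$ as given. Note that $A$ and $k$ are continuous and $p$ is locally bounded. Since $Q_{s,t}=1-\int_s^tk_uQ_{s,u}\,du$, Fubini's theorem shows that the right side of \eqref{eq:duhamel} solves the first equation in \eqref{eq:ode}, which is now linear. Its difference $\sigma_t$ from $\nu_t$ satisfies $\sigma_t=-\int_0^tk_s\sigma_s\,ds$. Thus, for each compact interval $I$ and $t\le T$, we have $|\sigma_t|(I)\le C\int_0^t|\sigma_s|(I)\,ds$. This forces $\sigma_t=0$ and proves \eqref{eq:duhamel}.

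Integrating $k_t$ and $x_t$ against \eqref{eq:duhamel} shows that $p$ and $m$ are continuous. We have $p_0=\int f\psi_0\,dx>0$. Suppose that $p$ has a first zero $t$. Then \eqref{eq:duhamel} gives $\nu_t\ge Q_{0,t}\nu_0$. So $\nu_t$ is a nonnegative measure on $[-A_t,\infty)$ that is not concentrated at $-A_t$. Since $k_t>0$ on $(-A_t,\infty)$, we get $p_t>0$, a contradiction.

Hence $p>0$ at all times. It follows that $\nu_t\ge0$, $m_t\ge0$ and $\dot A_t=e^{\lambda t}(p_t+\lambda m_t)>0$. By \eqref{eq:duhamel}, $\nu_t$ is carried by $[-A_t,R_0]$. By \eqref{eq:ode}, it has mass one and depends continuously on $t$. So the path lies in $\mathcal E_{A_T}$ for $t\le T$, and the uniqueness in Proposition \ref{prop:limit} applies.
\end{proof}

\section{Hydrodynamic limit for the original process}\label{sec:true}

We now prove Theorems \ref{theo:main} and \ref{theo:cont}. Let $(\nu_t,A_t)$ be the path of Proposition \ref{prop:limit}, and let $\mu_t$ be the image of $\nu_t$ under $x_t$. It is a probability measure on $[0,R_0+A_t]$, it is weakly continuous in $t$, its mean is $m_t$, and $\mu_t(f)=p_t$.

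\medskip\noindent{\bf The density.}
Since $\dot A>0$, we may substitute $y=-A_s$ in \eqref{eq:duhamel}. This shows that $\nu_t$ has the density
\begin{equation}\label{eq:n}
n_t(y)=\begin{cases}\psi_0(y)\,Q_{0,t}(y)&\text{if }y\ge0,\\[2pt]
(p_s/\dot A_s)\,Q_{s,t}(y)&\text{if }y=-A_s,\ 0<s\le t.\end{cases}
\end{equation}
Hence $\mu_t$ has the density $\rho_t$ defined by
\begin{equation}\label{eq:rho}
\rho_t(x_t(y))=e^{\lambda t}n_t(y),\qquad y\ge-A_t,
\end{equation}
and $\bar\rho_t=m_t$. By \eqref{eq:flow} and \eqref{eq:ode}, $\varphi_{s,t}(x_s(y))=x_t(y)$. In particular $x_t(y)=\varphi_{0,t}(y)$ and $x_t(-A_s)=\varphi_{s,t}(0)$. As $\dot A_s=e^{\lambda s}(p_s+\lambda\bar\rho_s)$, the two lines of \eqref{eq:n} become \eqref{eq:old} and \eqref{eq:new}. This proves item 3. Taking $t=0$ in \eqref{eq:old} and $s=t$ in \eqref{eq:new} gives \eqref{eq:bc}.

\medskip\noindent{\bf The weak equation.}
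For $\phi\in C^1(\R)$, formula \eqref{eq:duhamel} gives
\begin{equation}\label{eq:tested}
\mu_t(\phi)=\int(Q_{0,t}\cdot\phi\circ x_t)\,d\nu_0+\int_0^tp_s\,(Q_{s,t}\cdot\phi\circ x_t)(-A_s)\,ds .
\end{equation}
Since $\partial_tx_t=V_t\circ x_t$, we have
\[
\partial_t(Q_{s,t}\cdot\phi\circ x_t)=Q_{s,t}\cdot(V_t\phi'-f\phi)\circ x_t .
\]
Differentiate \eqref{eq:tested} in $t$. The upper limit of the second integral contributes $p_t\phi(0)$, because $x_t(-A_t)=0$. So
\[
\frac d{dt}\mu_t(\phi)=\mu_t(V_t\phi'-f\phi)+p_t\phi(0)=\ell_t(\phi),
\]
which is continuous in $t$. Thus $\rho$ is a weak solution and item 2 holds.

\medskip\noindent{\bf Regularity.}
Item 2 with $\phi=f$ and $\phi(x)=x$ shows that $p$ and $\bar\rho$ are $C^1$. Hence $p/\dot A$ is $C^1$, and so is the inverse function $s=A^{-1}(-y)$. Each line of \eqref{eq:n} therefore defines a $C^1$ function of $(t,y)$ on its side of $y=0$, up to the boundary. The line $y=0$ corresponds to the curve $x=\varphi_{0,t}(0)$, so $\rho$ is $C^1$ off this curve. Differentiating \eqref{eq:rho} in $t$ and using $\partial_tn_t=-k_tn_t$, we obtain
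\[
\partial_t\rho_t+V_t\,\partial_x\rho_t=(\lambda-f)\rho_t .
\]
This is \eqref{eq:pde}, since $\partial_xV_t=-\lambda$. Item 4 is proved.

At $y=0$, the two lines of \eqref{eq:n} have the limits $\psi_0(0)Q_{0,t}(0)$ and $(p_0/\dot A_0)Q_{0,t}(0)$. They agree when $\psi_0(0)=p_0/(p_0+\lambda\bar\rho_0)$, which proves Theorem \ref{theo:cont}.

\medskip\noindent{\bf Convergence.}
If $\phi$ is 1-Lipschitz, then $h(y,A)=\phi(X_t(y,A))$ is 1-Lipschitz in each variable on all of $\R^2$. So \eqref{eq:h} holds with $c=1$, and $\|\mu^N_t-\mu_t\|\le\|z^N_t-z_t\|$. Thus \eqref{eq:rate} follows from \eqref{eq:auxrate}.

By definition (see Mitoma (1983)), the topology of $D([0,T],\mathcal S')$ is generated by the Skorokhod pseudo-distances associated with the seminorms $\omega\mapsto\sup_{\phi\in B}|\omega(\phi)|$, for $B$ bounded in $\mathcal S$. Between $\mu^N$ and $\mu$, such a pseudo-distance is at most
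\[
\sup_{\phi\in B}\|\phi'\|_\infty\cdot\sup_{t\le T}\|\mu^N_t-\mu_t\| .
\]
By \eqref{eq:rate}, the path $\mu^N$ lies in any given neighborhood of $\mu$ with probability tending to one. Hence $E\,\Psi(\mu^N)\to\Psi(\mu)$ for every bounded continuous function $\Psi$ on $D([0,T],\mathcal S')$. This proves item 1.

\medskip\noindent{\bf Uniqueness.}
Now let $\rho$ be an arbitrary weak solution, with its own $p$, $\bar\rho$, $V$ and $\ell$. Put $\mu_t=\rho_t\,dx$ and $A_t=\int_0^te^{\lambda s}(p_s+\lambda\bar\rho_s)\,ds$. Let $\nu_t$ be the image of $\mu_t$ under $x\mapsto e^{\lambda t}x-A_t$. We show that $(\nu_t,A_t)$ satisfies \eqref{eq:ode}. The second equation holds by construction.

Fix $\phi\in C_c^\infty(\R)$ and set $g_t(x)=\phi(e^{\lambda t}x-A_t)$. Then
\[
g_t=g_s+\int_s^t\dot g_u\,du,\qquad\text{where}\quad\dot g_u=-V_u\,g_u'\in C_c^\infty(\R).
\]
For $u\le t$, the functions $\dot g_u$ and their $x$-derivatives are uniformly bounded and supported in a fixed compact set. We apply \eqref{eq:weak} to $g_t$, then Fubini's theorem, and then \eqref{eq:weak} to $\dot g_u$:
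\begin{align*}
\mu_t(g_t)&=\mu_0(g_t)+\int_0^t\ell_s(g_t)\,ds\\
&=\mu_0(g_0)+\int_0^t\ell_s(g_s)\,ds+\int_0^t\Big[\mu_0(\dot g_u)+\int_0^u\ell_s(\dot g_u)\,ds\Big]du\\
&=\mu_0(g_0)+\int_0^t\big[\ell_s(g_s)+\mu_s(\dot g_s)\big]\,ds .
\end{align*}
The transport terms in the last bracket cancel, and what remains is
\[
\nu_t(\phi)=\nu_0(\phi)+\int_0^t\big[p_s\phi(-A_s)-\nu_s(k_s\phi)\big]\,ds .
\]
Finite signed measures are determined by their integrals against $C_c^\infty(\R)$, so this is the first equation in \eqref{eq:ode}. The other hypotheses of Lemma \ref{lem:formula} hold by Definition \ref{def:weak}. Hence $(\nu_t,A_t)$ is the path of Proposition \ref{prop:limit}, and $\rho$ is the solution constructed above. The proof of Theorem \ref{theo:main} is complete.\hfill$\square$

\end{document}
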